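\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title[Quasi-neutral subgroups]{Quasi-neutral subgroups and restrictions of induced representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof of Claim}.\space}{\hfill $\blacksquare$\par\medskip}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Hi}{\mathcal H}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbf}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
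\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\begin{abstract}
Wiersma proved that if $H$ is a closed subgroup of a QSIN group $G$, then every unitary representation $\pi$ of $H$ is weakly contained in $(\Ind_H^G\pi)|_H$. We prove this for all locally compact $G$ whenever $H$ is {\it quasi-neutral}, meaning that $G/H$ carries almost $H$-invariant probability densities concentrating at the identity coset. This condition is necessary and sufficient for the corresponding statement about crossed products. For finite-dimensional $G$ it is necessary and sufficient for the weak containment to hold in all extensions of $G$, and for almost connected $G$ it is equivalent to the weak containment itself. In particular, a closed subgroup of a connected group has the property exactly when it is amenable modulo its normal core. We also show that the converse of Wiersma's theorem holds for Lie groups with any number of components, and fails for totally disconnected groups.
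\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a closed subgroup of a locally compact group $G$. A (continuous unitary) representation of $H$ can be induced to $G$ and then restricted back to $H$, and one would like to know when it can be recovered from the result. Writing $\prec$ for weak containment, we say that the pair $(G,H)$ has {\it property} (WC) if
$$\pi\prec(\Ind_H^G\pi)|_H\quad\text{for every representation $\pi$ of $H$.}$$
Questions of this kind go back to Fell's work on weak Frobenius reciprocity \cite{fell}. For SIN groups, an argument of Cowling and Rodway \cite{cr} even gives quasi-containment. The starting point of this paper is the following theorem about groups whose group algebra has a quasi-central bounded approximate identity.

\begin{theorem}[Wiersma \cite{w}]\label{W}
If $G$ is a QSIN group, then $(G,H)$ has {\rm (WC)} for every closed subgroup $H$.
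\end{theorem}

Some hypothesis is needed. Property (WC) implies that the canonical map $\mr C^*(H)\to M(\mr C^*(G))$ is injective. This map is injective when $H$ is open or amenable (see \cite[Section 8.C]{bh}), but Bekka and Valette \cite{bv} showed that it is not injective for many lattices in simple Lie groups. They also showed that an almost connected group is amenable if and only if the map is injective for all of its closed subgroups. The analogous map for crossed products is discussed in \cite{bew}. These results do not determine which subgroups of a given group have (WC), or whether the QSIN hypothesis is necessary outside the almost connected case.

We replace the hypothesis on $G$ by one on the action of $H$ near a single point of $G/H$. Call $H$ {\it quasi-neutral} in $G$ if there is a net $\{\nu_i\}$ of absolutely continuous probability measures on $G/H$ such that $\nu_i(O)\to1$ for each neighbourhood $O$ of $eH$, and $\|s\nu_i-\nu_i\|\to0$ uniformly for $s$ in compact subsets of $H$. The name refers to neutral subgroups, for which $eH$ has a base of $H$-invariant neighbourhoods (see \cite{kl}). A related condition for the conjugation action appears in \cite{cppr}. All closed subgroups of QSIN groups are quasi-neutral, and so are all closed amenable subgroups of arbitrary locally compact groups. Thus the case $A=\mathbb C$ of our first theorem contains Theorem \ref{W}.

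\begin{theorem}\label{A}
The following are equivalent for a closed subgroup $H$ of a locally compact group $G$.
\begin{enumerate}
\item[(i)] $H$ is quasi-neutral in $G$.
\item[(ii)] For every C*-dynamical system $(A,G,\alpha)$, each representation of the full crossed product $A\rtimes H$ is weakly contained in the restriction of the representation of $A\rtimes G$ which it induces.
\item[(iii)] For every C*-dynamical system $(A,G,\alpha)$, the canonical map $A\rtimes H\to M(A\rtimes G)$ is injective.
\end{enumerate}
In particular, $(G,H)$ has {\rm (WC)} whenever $H$ is quasi-neutral.
\end{theorem}

Most of our work goes into converses which involve group representations only. For almost connected groups we determine all pairs with (WC).

\begin{theorem}\label{B}
The following are equivalent for a closed subgroup $H$ of an almost connected locally compact group $G$.
\begin{enumerate}
\item[(i)] $(G,H)$ has {\rm (WC)}.
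\item[(ii)] $1_L\prec(\Ind_L^G1_L)|_L$ for every open subgroup $L$ of $H$.
\item[(iii)] $H$ has a closed normal subgroup $N$ such that $H/N$ is amenable and the normalizer of $N$ in $G$ is open.
\item[(iv)] $H$ is quasi-neutral in $G$.
\end{enumerate}
In particular, if $G$ is connected, then $(G,H)$ has {\rm (WC)} if and only if $H/\bigcap_{g\in G}gHg^{-1}$ is amenable.
\end{theorem}

By an {\it extension} of $G$ we mean a continuous open surjective homomorphism $q\colon\widetilde G\to G$ of locally compact groups. The pairs $(G,H)$ and $(\widetilde G,q^{-1}(H))$ have the same homogeneous space. The next theorem therefore says that quasi-neutrality is the weakest hypothesis on the homogeneous space which guarantees (WC). It covers all Lie groups and all totally disconnected groups. Lie groups may have any number of components throughout.

\begin{theorem}\label{C}
Let $H$ be a closed subgroup of a finite-dimensional locally compact group $G$. Then $H$ is quasi-neutral if and only if $(\widetilde G,q^{-1}(H))$ has {\rm (WC)} for every extension $q\colon \widetilde G\to G$. If $G$ is a Lie group, this holds if and only if the image of $H$ in $\GL(\mf g/\mf h)$ has amenable closure.
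\end{theorem}

Henrichs \cite{hen} proved a converse of the Cowling--Rodway theorem for almost connected groups. Our last theorem is a converse of Theorem \ref{W} for a larger class.

\begin{theorem}\label{D}
Let $G$ be a Lie group or, more generally, a locally compact pro-Lie group. Then $(G,H)$ has {\rm (WC)} for every closed subgroup $H$ if and only if $G$ is QSIN. For a Lie group, this holds if and only if $\Ad(G)$ has amenable closure in $\GL(\mf g)$.
\end{theorem}

The paper ends with three examples, which show that Theorems \ref{B}, \ref{C} and \ref{D} all become false when the hypothesis on $G$ is dropped. For a single pair with $G$ not almost connected we give no criterion for (WC) alone, and the first example shows that no such criterion can depend only on the homogeneous space.

\section{Background and Notation}

\subsection{Weak containment}

We use the following facts from \cite[Appendices F and G]{bhv} and \cite{dix}. Restriction and induction preserve weak containment. A character $\chi$ is weakly contained in $\sigma$ exactly when there are unit vectors $v_i$ with $\|\sigma(s)v_i-\chi(s)v_i\|\to0$ uniformly on compact sets. The regular representation satisfies $\lambda_G|_H\prec\lambda_H$, and $1_G\prec\lambda_G$ if and only if $G$ is amenable. A square integrable continuous positive definite function is a coefficient of $\lambda_G$.

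\subsection{Induced representations}

Our references are \cite[Chapter 6]{fol} and \cite{wil}. Put $o=eH\in G/H$. Fix a continuous rho-function $\rho>0$ and the associated quasi-invariant measure $\mu$ on $G/H$. Let $\mc F(G,\pi)$ be the space of continuous functions $F\colon G\to\Hi_\pi$ which have compact support modulo $H$ and satisfy $F(gh)=\pi(h)^{-1}F(g)$. Then $\Ind_H^G\pi$ acts on the completion of $\mc F(G,\pi)$ for the norm $(\int\|F(g)\|^2\,d\mu(gH))^{1/2}$ by
$$(\Ind_H^G\pi(s)F)(g)=\Big(\frac{\rho(s^{-1}g)}{\rho(g)}\Big)^{1/2}F(s^{-1}g).$$
The vectors $F(e)$ with $F\in\mc F(G,\pi)$ are dense in $\Hi_\pi$. We write $\lambda_{G/H}=\Ind_H^G1_H$.

If $(A,G,\alpha)$ is a C*-dynamical system and $(\theta,\pi)$ is a covariant representation of $(A,H)$, the induced covariant representation is $(\tilde\theta,\Ind_H^G\pi)$, where $(\tilde\theta(a)F)(g)=\theta(\alpha_{g^{-1}}(a))F(g)$. Condition (ii) of Theorem \ref{A} means that $\ker\big(\tilde\theta\rtimes(\Ind_H^G\pi)|_H\big)\subset\ker(\theta\rtimes\pi)$.

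\begin{lemma}\label{perm}
Suppose that $(G,H)$ has {\rm (WC)}. Then so does $(G,L)$ for every open subgroup $L$ of $H$, and so does $(G/N,H/N)$ for every closed normal subgroup $N$ of $G$ contained in $H$.
\end{lemma}

\begin{proof}
A representation $\pi$ of $L$ is contained in $(\Ind_L^H\pi)|_L$, and $\Ind_L^H\pi\prec(\Ind_L^G\pi)|_H$ by (WC) and induction in stages. The second assertion holds because induction commutes with inflation from a quotient.
\end{proof}

\subsection{Almost invariant measures}\label{means}

Let $X$ be a homogeneous space or a manifold, with its natural measure class, and let $\mr P(X)$ be the set of absolutely continuous Radon probability measures on $X$. For closed subgroups $L\subset H$ of $G$, the map $G/L\to G/H$ sends $\mr P(G/L)$ into $\mr P(G/H)$. A net $\{\nu_i\}\subset\mr P(X)$ {\it concentrates} at $x$ if $\nu_i(O)\to1$ for each neighbourhood $O$ of $x$. If a locally compact group $L$ acts on $X$ preserving the measure class, the net is {\it almost $L$-invariant} if $\|s\nu_i-\nu_i\|\to0$ uniformly on compact subsets of $L$. Nonnegative unit vectors $f,f'\in\mr L^2(X)$ satisfy
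$$\|f-f'\|_2^2\le\|f^2-f'^2\|_1\le2\|f-f'\|_2 ,$$
so such nets correspond to nets of nonnegative almost invariant unit vectors in $\mr L^2(X)$.

We say that a group $D$ {\it has an invariant mean on} $X$ if it fixes a state on $\mr L^\infty(X)$. By Day's convexity argument, this means that $\mr P(X)$ contains a net which is almost invariant under $D$ regarded as a discrete group. The property passes to subgroups of $D$, to finite powers of $X$, and from $G/L$ to $G/H$.

\subsection{Some classes of locally compact groups}\label{classes}

By \cite[Theorem 2.6]{stokke}, $G$ is QSIN if and only if $\mr P(G)$ contains a net which concentrates at $e$ and is almost $G$-invariant under conjugation.

We write $G^0$ for the identity component of $G$. The group $G$ is {\it almost connected} if $G/G^0$ is compact, and {\it pro-Lie} if it has arbitrarily small compact normal subgroups with Lie quotient. Almost connected groups are pro-Lie by the Gleason--Yamabe theorem. By Iwasawa's splitting theorem, every connected locally compact group is a quotient of the direct product of a simply connected Lie group and a compact group. The group $G$ is {\it finite-dimensional} if there are a simply connected Lie group $M$, a continuous homomorphism $\phi\colon M\to G$, and a profinite subgroup $U$ of $G$ commuting with $\phi(M)$, such that $(m,u)\mapsto\phi(m)u$ is a local homeomorphism $M\times U\to G$. See \cite{iw,mz} for this material. Simply connected groups are understood to be connected.

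It is convenient to call a subgroup of a Lie group {\it tame} if its closure is amenable, and to call a linear action on a finite-dimensional real vector space $V$ {\it tame} if its image in $\GL(V)$ is tame. Tameness is preserved by continuous homomorphisms defined on the closure, and can be tested on a subgroup of finite index. If $V'\subset V$ is an invariant subspace, an action on $V$ is tame exactly when the actions on $V'$ and $V/V'$ are tame, because the operators acting trivially on both form an abelian group.

\section{Main result}

\begin{proof}[Proof of Theorem \ref{A}]
(i)$\Rightarrow$(ii). Let $\nu_i=f_i^2\mu$, with $f_i\ge0$, be an almost $H$-invariant net concentrating at $o$. Let $(\theta,\pi)$ be a covariant representation of $(A,H)$ and put $\Pi=\tilde\theta\rtimes(\Ind_H^G\pi)|_H$. Fix $F\in\mc F(G,\pi)$ and set $\xi=F(e)$. The functions $f_iF$ belong to the induced Hilbert space, and
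$$\|f_iF\|^2=\int_{G/H}\|F(g)\|^2\,d\nu_i(gH)\to\|\xi\|^2.$$
For $b\in\mr C_{\mr c}(H,A)$, the formula
$$c(s,gH)=\big\langle\theta\big(\alpha_{g^{-1}}(b(s))\big)F(s^{-1}g),F(g)\big\rangle$$
defines a function $c\in\mr C_{\mr c}(H\times G/H)$ with $c(s,o)=\langle\theta(b(s))\pi(s)\xi,\xi\rangle$. We have
$$\langle\Pi(b)f_iF,f_iF\rangle=\int_H\int_{G/H}(\lambda_{G/H}(s)f_i)(x)\,f_i(x)\,c(s,x)\,d\mu(x)\,ds.$$
The inner integral differs from $c(s,o)$ by at most
$$\|c\|_\infty\|\lambda_{G/H}(s)f_i-f_i\|_2+\int_{G/H}|c(s,x)-c(s,o)|\,d\nu_i(x),$$
which tends to $0$ uniformly on the support of $b$. Hence $\langle\Pi(b)f_iF,f_iF\rangle\to\langle(\theta\rtimes\pi)(b)\xi,\xi\rangle$. Applying this to $b^**b$ gives $\|(\theta\rtimes\pi)(b)\xi\|\le\|\Pi(b)\|\|\xi\|$. The vectors $\xi$ are dense, so (ii) follows.

(ii)$\Rightarrow$(iii). Choose $\theta\rtimes\pi$ faithful. Then $\Pi$ is faithful, and it factors through $M(A\rtimes G)$.

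(iii)$\Rightarrow$(i). Take $A=\mr C_0(G/H)$ and a faithful nondegenerate representation of $A\rtimes G$. By Mackey's imprimitivity theorem, we may assume that $G$ acts by an induced representation $\sigma=\Ind_H^G\tau$ and that $A$ acts by multiplication. The extension to $M(A\rtimes G)$ is faithful, so by (iii) the resulting representation $\Pi$ of $A\rtimes H$ is faithful.

Let $\chi$ be the character of $A\rtimes H$ given by evaluation at $o$ and by $1_H$. Since $\chi$ is a pure state, there are unit vectors $F_i$ with $\langle\Pi(b)F_i,F_i\rangle\to\chi(b)$ for all $b$ (see \cite[3.4.1]{dix}). Since $\chi$ is multiplicative, $\|\Pi(b)F_i-\chi(b)F_i\|\to0$, uniformly for $b$ in norm compact sets. Fix $b$ with $\chi(b)=1$, and apply this to $b$ and to its products with the multipliers defined by $s\in H$ and $a\in A$. We find that $\|\sigma(s)F_i-F_i\|\to0$ uniformly on compact subsets of $H$, and that $\|aF_i-a(o)F_i\|\to0$. The measures $\|F_i(\cdot)\|^2\mu$ are therefore almost $H$-invariant and concentrate at $o$.
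\end{proof}

To produce quasi-neutral subgroups of Lie groups we linearize at the fixed point.

\begin{lemma}\label{scale}
Let a Lie group $L$ act smoothly on a manifold $X$, fixing a point $x$. If the action $\iota$ of $L$ on $V=T_xX$ is tame, then $\mr P(X)$ contains an almost $L$-invariant net concentrating at $x$.
\end{lemma}

\begin{proof}
Let $C\subset L$ be compact and symmetric, and let $\epsilon>0$. Reiter's condition gives a compactly supported probability measure $\kappa$ on $\overline{\iota(L)}$ with $\|\iota(s)\kappa-\kappa\|<\epsilon$ for $s\in C$. Convolving $\kappa$ with a probability density in $\mr C_{\mr c}(V)$ gives $\nu\in\mr P(V)$, again with density in $\mr C_{\mr c}(V)$, such that $\|\iota(s)\nu-\nu\|<\epsilon$ for $s\in C$.

Choose a local diffeomorphism $\psi$ from $(V,0)$ to $(X,x)$ with derivative the identity at $0$, and put $\psi_t(v)=\psi(tv)$. As $t\to0$, the maps $\psi_t^{-1}s\psi_t$ converge to $\iota(s)$ in the $C^1$ topology on bounded sets, uniformly for $s\in C$. By the change of variables formula, $\nu_t=(\psi_t)_*\nu$ satisfies $\|s\nu_t-\nu_t\|<2\epsilon$ for all $s\in C$ when $t$ is small. The supports of the $\nu_t$ shrink to $x$.
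\end{proof}

\begin{prop}\label{examples}
A closed subgroup $H$ of $G$ is quasi-neutral in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ is QSIN.
\item[(b)] $H$ has a closed normal subgroup $N$ such that $H/N$ is amenable and the normalizer $G_1$ of $N$ in $G$ is open.
\item[(c)] $G$ is a Lie group and the action of $H$ on $\mf g/\mf h$ is tame.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The map $G\to G/H$ intertwines conjugation by $H$ with translation by $H$. Push forward the net from Section \ref{classes}.

(b) The set $G_1/H$ is an open $H$-invariant neighbourhood of $o$ on which $N$ acts trivially. Given a compact set $C\subset H$ and $\epsilon>0$, choose a compactly supported probability measure $\kappa$ on $H/N$ with $\|s\kappa-\kappa\|<\epsilon$ for $s\in C$. For $\nu\in\mr P(G_1/H)$, the measure $\kappa*\nu$ satisfies the same inequality. Since $H$ fixes $o$, it is supported in any prescribed neighbourhood of $o$ once the support of $\nu$ is close enough to $o$.

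(c) Apply Lemma \ref{scale} to the action of $H$ on $G/H$.
\end{proof}

\section{Invariant means on homogeneous spaces}

This section gives three situations in which an invariant mean forces tameness. Vector spaces here are real, finite-dimensional and equipped with Euclidean norms. Call a subgroup $\Lambda$ of $\GL(V)$ {\it sparse} if
$$\sum_{\gamma\in\Lambda}\|\gamma\|^{-1/2}<\infty.$$
Sparse subgroups are discrete. We first record a quantitative form of Tits' ping-pong argument \cite{tits}.

\begin{lemma}\label{free}
A subgroup $D$ of $\GL(V)$ which is not tame contains a sparse copy of $\F_2$.
\end{lemma}

\begin{proof}
Passing to the commutator subgroup and then to a subgroup of finite index, we may assume that $D\subset\SL(V)$ and that its Zariski closure $\mb D$ is connected. Let $\mb S$ be the adjoint group of the quotient of $\mb D$ by its radical. Then $\mb S(\R)$ is noncompact, since otherwise $\mb D(\R)$ would be amenable. Every Zariski dense subgroup of $\mb S(\R)$ contains a loxodromic ($\R$-regular) element (see \cite{prasad} or \cite[Chapter 6]{bq}). Choose $a\in D$ with loxodromic image.

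Let $\mf u$ be the nilradical of a minimal parabolic subalgebra of the Lie algebra $\mf s$ of $\mb S(\R)$, let $r=\dim\mf u$, and let $W\subset\bigwedge^r\mf s$ be the irreducible module generated by $\bigwedge^r\mf u$. Every loxodromic element $s$ is proximal on $W$. That is, $W=x_s\oplus Y_s$, where $x_s$ is an eigenline, $Y_s$ is an invariant hyperplane, and the modulus of the eigenvalue on $x_s$ exceeds both $1$ and the spectral radius on $Y_s$.

The eight conditions $c^{\pm1}x_{a^{\pm1}}\not\subset Y_{a^{\pm1}}$ define nonempty Zariski open subsets of $\mb D$, so some $c\in D$ satisfies all of them. Put $b=cac^{-1}$. For letters $s,t\in\{a^{\pm1},b^{\pm1}\}$ with $t\ne s^{-1}$ we have $x_t\not\subset Y_s$. Choose compact neighbourhoods $O_t$ of $x_t$ in $\mathbb P(W)$ which miss $\mathbb P(Y_s)$ whenever $t\ne s^{-1}$. Given $R>1$, for large $n$ we have
$$s^nO_t\subset O_s\quad\text{and}\quad\|s^nv\|\ge R\|v\|\qquad(t\ne s^{-1},\ \R v\in O_t).$$
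Thus a reduced word $w$ of length $k$ in $a^n,b^n$ has norm at least $R^k$ on $W$. In particular $a^n$ and $b^n$ generate a free group. The representation on $W$ is polynomial, so $R^k\le C\|w\|^d$ with constants $C,d$ independent of $R$ and $n$. There are at most $4^k$ words of length $k$, so the group is sparse if $R>4^{2d}$.
\end{proof}

Consequently, if a homomorphism from a group $D$ to $\GL(V)$ or $\PGL(V)$ has non-tame image, then it maps some copy of $\F_2$ in $D$ injectively onto a discrete subgroup. For $\PGL(V)$ one uses the adjoint representation.

\begin{lemma}\label{sparse}
Let $\mf s$ be a semisimple real Lie algebra and $S$ an open subgroup of $\Aut(\mf s)$. Let $\Lambda$ be a closed subgroup of $S$ which is either amenable or sparse. Then every subgroup of $S$ with an invariant mean on $S/\Lambda$ is tame.
\end{lemma}

\begin{proof}
By Lemma \ref{free}, it is enough to show that $\lambda_{S/\Lambda}|_\Gamma\prec\lambda_\Gamma$ for every sparse subgroup $\Gamma$ of $S$. If $\Lambda$ is amenable, this follows from $\lambda_{S/\Lambda}\prec\lambda_S$. Suppose that $\Lambda$ is sparse, and let $m$ be Haar measure on the unimodular group $S$.

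Choose a closed ball $B$ about $0$ in $\mf s$ on which $\|\mr{ad}\,Y\|\le1$, and put $O=\exp(\mr{ad}\,B)$. The exponential is injective on matrices of spectral radius at most $1$, so $O\cap g^{-1}Og=\exp(\mr{ad}(B\cap g^{-1}B))$ for $g\in S$. The set $B\cap g^{-1}B$ lies in a slab whose width is a constant multiple of $\|g\|^{-1}$. Hence there is a constant $c$ with
$$m(O\cap g^{-1}Og)\le c\|g\|^{-1}\qquad(g\in S).$$

Let $C\subset S$ be compact with $C^{-1}C\cup CC^{-1}\subset O$. For $\gamma\in\Gamma$ and $\delta\in\Lambda$, put $E=\gamma C\cap C\delta$. If $x\in E$, then $x^{-1}E\subset O\cap\delta^{-1}O\delta$ and $Ex^{-1}\subset O\cap\gamma O\gamma^{-1}$. Therefore
$$m(\gamma C\cap C\delta)\le c\,\|\gamma^{-1}\|^{-1/2}\|\delta\|^{-1/2}.$$
The function $f_C(g\Lambda)=\sum_{\delta\in\Lambda}1_C(g\delta)$ thus satisfies
$$\sum_{\gamma\in\Gamma}\langle\lambda_{S/\Lambda}(\gamma)f_C,f_C\rangle=\sum_{\gamma\in\Gamma}\sum_{\delta\in\Lambda}m(\gamma C\cap C\delta)<\infty.$$
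So the cyclic representation of $\Gamma$ generated by $f_C$ is contained in $\lambda_\Gamma$. These vectors span a dense subspace of $\mr L^2(S/\Lambda)$, which proves the lemma.
\end{proof}

The next lemma is in the spirit of Furstenberg's lemma on invariant measures on projective space; compare \cite{shalom}.

\begin{lemma}\label{frame}
Let a group $D$ act by diffeomorphisms on a connected real analytic manifold $X$, with an invariant mean. Let $\beta\colon D\to\PGL(W)$ be a homomorphism. If there is an equivariant analytic map $X\to\mathbb P(W)$ whose image lies in no hyperplane, then $\beta(D)$ is tame.
\end{lemma}

\begin{proof}
Otherwise we may assume that $D=\F_2$ and that $\beta$ is injective with discrete image. Put $n=\dim W$. By analyticity, every hyperplane has null preimage in $X$. By Fubini's theorem, almost every point of $X^{n+1}$ is therefore sent to a projective frame. The group $\PGL(W)$ acts simply transitively on projective frames, so we obtain an equivariant measurable map $X^{n+1}\to\PGL(W)$, defined almost everywhere. A Borel fundamental domain for $\beta(D)$ gives an equivariant map $\PGL(W)\to D$. An invariant mean on $X^{n+1}$ now pushes forward to an invariant mean on $\F_2$, which is impossible.
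\end{proof}

\begin{lemma}\label{auto}
Let $B$ be a closed connected subgroup of a simply connected Lie group $M$. Let $D$ be a group of automorphisms of $M$ which preserves $B$ and has an invariant mean on $M/B$. Then the action of $D$ on $\mf m/\mf b$ is tame.
\end{lemma}

\begin{proof}
The group $\Aut(M)=\Aut(\mf m)$ has finitely many components. We may therefore replace $D$ by its preimage in the universal cover $Q$ of $\Aut(M)^0$. By Ado's theorem, the simply connected group $M\rtimes Q$ has a finite-dimensional real representation $\tau$ with injective differential. Let $\mb M,\mb B,\mb D$ be the Zariski closures of $\tau(M),\tau(B),\tau(D)$, and let $\hat{\mf b}$ be the Lie algebra of $\mb B(\R)$. We identify $\mf m$ with its image under $d\tau$. Note that $\mb D$ normalizes $\mb M$ and $\mb B$.

By Chevalley's theorem \cite[5.1]{borel}, the external semidirect product $\mb M\rtimes\mb D$ has a real representation containing a line $\ell$ with stabilizer $\mb B\rtimes\mb D$. The span $W$ of $\tau(M)\ell$ is $D$-invariant, and $mB\mapsto\tau(m)\ell$ is a $D$-equivariant analytic map $M/B\to\mathbb P(W)$. By Lemma \ref{frame}, $D$ has tame image in $\PGL(W)$. It therefore acts tamely on $T_\ell\mathbb P(W)$, and on the submodule $\mf m/(\mf m\cap\hat{\mf b})$.

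It remains to see that $D$ acts tamely on $\hat{\mf b}/\mf b$. We have $[\hat{\mf b},\hat{\mf b}]=[\mf b,\mf b]$ by \cite[7.9]{borel}. The connected commutative group $\mb B/[\mb B,\mb B]$ is the product of a torus $\mb T$ and a vector group $\mb V$. The image of $B$ in $\mb V(\R)$ is a Zariski dense linear subspace, hence is everything. Thus $\hat{\mf b}/\mf b$ is a quotient module of the Lie algebra of $\mb T(\R)$. By rigidity of tori \cite[8.10]{borel}, $\mb D$ acts on $\mb T$ through a finite group.
\end{proof}

\section{Almost connected groups}

We begin with Lie groups.

\begin{prop}\label{lie}
Let $H$ be a closed subgroup of a Lie group $G$ with finitely many components. Suppose that every open subgroup $L$ of $H$ has an invariant mean on $G/L$. Then $H/\bigcap_{g\in G^0}gHg^{-1}$ is amenable.
\end{prop}

\begin{proof}
It suffices to find a closed normal subgroup $P$ of $G^0$, contained in $H$, such that $(H\cap G^0)/P$ is amenable. We may therefore assume that $H\subset G^0$.

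There are finitely many ideals $\mf q$ of $\mf g$ for which $\mf g/\mf q$ is simple (and nonabelian). For each of them let $p_{\mf q}\colon G^0\to S_{\mf q}=\Aut(\mf g/\mf q)^0$ be the natural surjection. For a subgroup $L$ of $G^0$ put
$$I(L)=\{\mf q: p_{\mf q}(L)\text{ is not tame}\}.$$
The product of the maps $p_{\mf q}$ is surjective with solvable kernel. Hence a closed subgroup $L$ with $I(L)=\emptyset$ is amenable.

\begin{claim}\label{c1}
For every open subgroup $L$ of $H$, there is a subgroup $L'$ of $G^0$ which has an invariant mean on $G^0/L$ and satisfies $I(L')=I(L)$.
\end{claim}

\begin{claimproof}
An $L$-invariant mean on $G/L$ gives positive mass to one of the finitely many $L$-invariant sets $gG^0/L$. Then $L'=g^{-1}Lg$ has an invariant mean on $G^0/L$, and hence on each $S_{\mf q}/\overline{p_{\mf q}(L)}$. The amenable case of Lemma \ref{sparse} gives $I(L')\subset I(L)$. These finite sets have the same cardinality, since $\Ad(g)$ carries one onto the other.
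\end{claimproof}

Let $d=\dim\mf h$ and let $W\subset\bigwedge^d\mf g$ be the span of the $G^0$-orbit of the line $\bigwedge^d\mf h$. Let $\beta\colon G^0\to\PGL(W)$ be the resulting homomorphism, and let $\mf n$ be the Lie algebra of its kernel. Then $\mf n$ is an ideal of $\mf g$ and $[\mf n,\mf h]\subset\mf h$.

\begin{claim}\label{c2}
If $\mf q\in I(H)$, then $\mf n$ maps onto $\mf g/\mf q$.
\end{claim}

\begin{claimproof}
Take $H'$ as in Claim \ref{c1}. Lemma \ref{frame}, applied to the orbit map $G^0/H\to\mathbb P(W)$, shows that $\beta(H')$ is tame. If the claim fails, then $\mf n\subset\mf q$, so $\mf g/\mf q\cong d\beta(\mf g)/d\beta(\mf q)$. The adjoint action of $\overline{\beta(G^0)}$ preserves $d\beta(\mf g)$ and $d\beta(\mf q)$. Hence $p_{\mf q}$ is the composition of $\beta$ with a continuous homomorphism on $\overline{\beta(G^0)}$. It follows that $p_{\mf q}(H')$ is tame, contradicting $\mf q\in I(H)=I(H')$.
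\end{claimproof}

Put $\mf k=\mf h\cap\mf n$, and let $\mf p$ be the term at which the derived series of $\mf k$ stabilizes. Both are ideals of $\mf n$. Since $\mf p=[\mf p,\mf p]$, the Jacobi identity gives
$$[\mf g,\mf p]\subset[[\mf g,\mf p],\mf p]\subset[\mf n,\mf p]\subset\mf p.$$
So the closure $P$ of the analytic subgroup with Lie algebra $\mf p$ is normal in $G^0$, and $P\subset H$.

Suppose that $H/P$ is not amenable. The amenability criterion above, applied in $G^0/P$, gives $\mf q\in I(H)$ with $\mf p\subset\mf q$. By Claim \ref{c2}, the image of $\mf k$ in $\mf g/\mf q$ is an ideal. It is solvable, so it is zero. Since $[\mf n,\mf h]\subset\mf k$, the image of $\mf h$ is central, so it is zero too. Thus $p_{\mf q}$ is trivial on $H^0$.

By Lemma \ref{free}, $p_{\mf q}(H)$ contains a sparse copy $\Lambda$ of $\F_2$. The subgroup $L=H\cap p_{\mf q}^{-1}(\Lambda)$ contains $H^0$, so it is open in $H$, and $\mf q\in I(L)$. For $L'$ as in Claim \ref{c1}, the group $p_{\mf q}(L')$ is not tame and has an invariant mean on $S_{\mf q}/\Lambda$. This contradicts Lemma \ref{sparse}.
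\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i)$\Rightarrow$(ii) follow from Proposition \ref{examples}, Theorem \ref{A} and Lemma \ref{perm}. Assume (ii). Let $\mc K$ be the family of compact normal subgroups of $G$ with Lie quotient. For $K\in\mc K$, each open subgroup of $HK/K$ is the image of an open subgroup of $H$. So Proposition \ref{lie} applies to $HK/K\subset G/K$, and
$$HK/C_K\text{ is an amenable Lie group, where } C_K=\bigcap_{g\in G^0}gHKg^{-1}.$$

Let $S$ be the universal cover of $\SL_2(\R)$. Let $N$ be the closed subgroup generated by the images of all continuous homomorphisms $\varphi\colon S\to H$. It is connected and normal in $H$. Moreover $H^0/N$ is amenable. To see this, write $H^0$ as a quotient of $M\times C$, with $M$ a simply connected Lie group and $C$ compact. The copies of $\mf{sl}_2(\R)$ in $\mf m$ generate a subalgebra which is an ideal and contains every noncompact simple Levi factor. The corresponding normal subgroup of $M$ has amenable quotient and is mapped into $N$.

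Connected amenable Lie groups are compact modulo their radical, so every continuous homomorphism from $S$ to an amenable Lie group is trivial. Thus $N\subset C_K$ for all $K\in\mc K$. For $\varphi$ as above and $g\in G^0$, it follows that $g^{-1}\varphi(S)g\subset\bigcap_KHK=H$. Hence $G^0$ normalizes $N$.

Now fix $K\in\mc K$. For each $K'\in\mc K$, the automorphism group of the compact Lie group $KK'/K'$ has compact identity component, so $\varphi(S)$ centralizes $KK'/K'$. Letting $K'$ shrink, we see that $K$ centralizes $N$. The normalizer of $N$ therefore contains the open subgroup $G_1=HG^0K$.

Finally, $J=C_K/NK$ is a closed normal subgroup of $G_1/NK$, a Lie group with finitely many components. Its identity component lies in $(HK/NK)^0$, which is the closure of the image of $H^0/N$, so $J^0$ is amenable. The group $J/J^0$ is a discrete normal subgroup of a Lie group with finitely many components, so it is virtually abelian. Hence $J$ is amenable. Since $HK/C_K$ is amenable and $NK/N$ is compact, $HK/N$ is amenable, and so is its closed subgroup $H/N$. This proves (iii).

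If $G$ is connected, the subgroup $N$ in (iii) is normal in $G$, which gives the last assertion.
\end{proof}

\section{Finite-dimensional groups}

We use two extensions. The first separates the Lie and totally disconnected directions in $G/H$. The second adds a discrete abelian normal subgroup whose characters detect position in the totally disconnected direction.

\begin{proof}[Proof of Theorem \ref{C}]
If $H$ is quasi-neutral, so is its preimage in any extension, because the action on the homogeneous space factors through $H$. Theorem \ref{A} then gives (WC). Conversely, assume that (WC) holds in every extension, and let $M,\phi,U$ be as in Section \ref{classes}.

Conjugation by $g\in G$ induces a local automorphism of $M\times U$, and hence one of $M$. This extends uniquely to $\alpha_g\in\Aut(M)$, and $\phi(\alpha_g(m))=g\phi(m)g^{-1}$. Since $M$ has no small subgroups, every sufficiently small subgroup of $G$ lies in $U$. In particular, each $g$ conjugates some open subgroup of $U$ into $U$. There is therefore a group topology on $G$ in which the profinite group $U$ is open. Write $D$ for $G$ with this topology, and $D_H$ for $H$ regarded as a closed subgroup of $D$. As $\alpha$ is trivial on $U$, we obtain an extension
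$$q\colon G_1=M\rtimes_\alpha D\to G,\qquad q(m,d)=\phi(m)d.$$
Put $H_1=q^{-1}(H)$, $B=H_1^0\subset M$ and $L=B\rtimes D_H\subset H_1$.

\begin{claim}\label{c3}
$L$ is open in $H_1$.
\end{claim}

\begin{claimproof}
Let $H_2=H_1\cap(M\times U)$. Projection to $M$ gives a continuous homomorphism from the totally disconnected group $H_2/B$ to the Lie group $N_M(B)/B$. Its kernel is open by van Dantzig's theorem. So $H_1\cap(B\times U)=B\times(U\cap H)$ is open in $H_1$, and it lies in $L$.
\end{claimproof}

Let $Y=D/D_H$, with base point $y_0$, and let $r\colon G_1/L\to Y$ be the natural map.

\begin{claim}\label{c4}
There is an almost $L$-invariant net $\{\nu_i\}\subset\mr P(G_1/L)$ such that $\{r_*\nu_i\}$ concentrates at $y_0$.
\end{claim}

\begin{claimproof}
Let $E$ be the discrete group of continuous functions $Y\to\{\pm1\}$ which equal $1$ outside a compact set. The group $G_1$ acts on $E$ with open stabilizers, so $\widetilde G=E\rtimes G_1$ is an extension of $G$. By Claim \ref{c3} and Lemma \ref{perm}, the pair $(\widetilde G,E\rtimes L)$ has (WC).

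Consider the character $\chi(a,l)=a(y_0)$ of $E\rtimes L$. It induces the representation on $\mr L^2(G_1/L)$ in which $G_1$ acts by $\lambda_{G_1/L}$ and $a\in E$ acts as multiplication by $a\circ r$. By (WC), there are almost $L$-invariant unit vectors $f_i$ with $\|(a\circ r)f_i-a(y_0)f_i\|\to0$ for all $a\in E$. Let $\nu_i$ have density $|f_i|^2$. If $O$ is a compact open neighbourhood of $y_0$, taking $a=-1$ exactly on $O$ gives $r_*\nu_i(O)\to1$.
\end{claimproof}

Conjugation in $G_1$ gives an action of $L$ by automorphisms of $M$ which preserve $B$. Let $L$ act diagonally on $M/B\times Y$. The map
$$j\colon M/B\times Uy_0\to G_1/L,\qquad j(mB,uy_0)=(m,u)L,$$
is an isomorphism of homogeneous $(M\times U)$-spaces onto the open set $r^{-1}(Uy_0)$. Given a compact set $C\subset L$, choose an open subgroup $U'$ of $U$ with $dU'd^{-1}\subset U$ for all $(b,d)\in C$. For $l=(b,d)\in C$ and $u\in U'$ we have
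$$l\,j(mB,uy_0)=(b\alpha_d(m),dud^{-1})L=j\big(l\cdot(mB,uy_0)\big).$$
Consequently, a net in $\mr P(M/B\times Uy_0)$ whose second marginals concentrate at $y_0$ is almost $L$-invariant on $M/B\times Y$ if and only if its image under $j$ is almost $L$-invariant.

After restricting and normalizing, we may write the net of Claim \ref{c4} as $\nu_i=j_*\omega_i$. The marginals $\omega_i'\in\mr P(M/B)$ and $\omega_i''\in\mr P(Y)$ are then almost $L$-invariant. By Lemma \ref{auto}, the action of $L$ on $\mf m/\mf b$ is tame. Lemma \ref{scale}, applied to the closure of the image of $L$ in $\Aut(M)$, gives an almost $L$-invariant net $\{\eta_k\}\subset\mr P(M/B)$ concentrating at $eB$. The net $\{j_*(\eta_k\times\omega_i'')\}$ is almost $L$-invariant and concentrates at $eL$. Push it forward to $G_1/H_1=G/H$. The map $q\colon L\to H$ is open and surjective, so every compact subset of $H$ lies in the image of a compact subset of $L$. Hence $H$ is quasi-neutral.

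If $G$ is a Lie group, we may take $U$ trivial. Then $\mf m/\mf b=\mf g/\mf h$, and we have just shown that the action of $H$ on this space is tame. The converse is Proposition \ref{examples}(c).
\end{proof}

\section{Recovering the QSIN condition}

The proof of Theorem \ref{D} uses spectral measures, as in the usual proofs of relative property (T) (see \cite{bhv}). For tori we need the following lemma, which is related to the spectral gap criterion of Bekka and Guivarc'h \cite{bg}.

\begin{lemma}\label{lattice}
Let $\Lambda$ be a nonamenable subgroup of $\GL_n(\Z)$. There is a proper $\Lambda$-invariant subgroup $\Sigma$ of $\Z^n$, with torsion-free quotient, such that $m(\Sigma)=1$ for every $\Lambda$-invariant mean $m$ on $\Z^n$.
\end{lemma}

\begin{proof}
Let $\Omega_k$ be the set of linearly independent $k$-tuples in $\Z^n$, with $\Omega_0$ a single point. For $x\in\Omega_k$, let $[x]$ be the set of integer points in its rational span. Take the largest $k$ for which $\Omega_k$ carries an invariant mean $\omega$. Since $\Lambda$ acts freely on $\Omega_n$, we have $k<n$.

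If $m$ is an invariant mean on $\Z^n$, integrating first against $m$ and then against $\omega$ gives an invariant mean on $\Omega_k\times\Z^n$. By maximality of $k$ it vanishes on $\Omega_{k+1}$, that is,
\begin{equation}\label{span}
\int_{\Omega_k}\big(1-m([x])\big)\,d\omega(x)=0.
\end{equation}
Apply \eqref{span} to the marginals $m_1,\dots,m_k$ of $\omega$ and add. We find $x$ with $\sum_j(1-m_j([x]))<1/2$. Put $\Sigma=[x]$. Then $\omega\{x':[x']=\Sigma\}>1/2$. The same inequality holds for $\gamma\Sigma$ with $\gamma\in\Lambda$, so $\gamma\Sigma=\Sigma$. Finally, \eqref{span} forces $m(\Sigma)=1$ for every invariant mean $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Closed subgroups of QSIN groups have (WC) by Theorem \ref{W}. A Lie group with tame adjoint action is QSIN by Lemma \ref{scale}, applied to conjugation.

Suppose that $(G,H)$ has (WC) for every closed $H$. This hypothesis passes to quotients of $G$ by Lemma \ref{perm}. If $K$ is a compact normal subgroup, lifting measures from $G/K$ to $K$-invariant measures on $G$ is isometric and commutes with conjugation. So $G$ is QSIN if $G/K$ is QSIN for arbitrarily small $K$. We may therefore assume that $G$ is a Lie group. We show by induction on $\dim G$ that its action on $\mf g$ is tame, the case of dimension zero being trivial.

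If $\mf g$ is semisimple, then $S=\Ad(G)$ is a quotient of $G$ and is open in $\Aut(\mf g)$. Were it not tame, it would contain a sparse copy $\Lambda$ of $\F_2$. By (WC), $\Lambda$ would have an invariant mean on $S/\Lambda$, contradicting Lemma \ref{sparse}.

Otherwise $G$ has a nontrivial closed connected abelian normal subgroup $A$. Replacing $A$ by its maximal torus if that is nontrivial, we may assume that $A$ is a vector group or a torus. By induction, $G$ acts tamely on $\mf g/\mf a$. Suppose that the action on $\mf a$ is not tame. Choose a copy $\Lambda$ of $\F_2$ in $G$ which maps injectively onto a discrete subgroup of $\GL(\mf a)$. Since $A$ acts trivially on $\mf a$, the group $A\Lambda$ is closed in $G$ and is the topological semidirect product of $A$ with the discrete group $\Lambda$.

If $\sigma$ is a representation of $G$ and $v$ is a unit vector, let $\nu_v$ be the spectral measure of $v$ on the dual group $\widehat A$. Then $\nu_{\sigma(g)v}=g\nu_v$ and $\|\nu_v-\nu_w\|\le2\|v-w\|$. Thus almost $\Lambda$-invariant vectors have almost $\Lambda$-invariant spectral measures.

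Assume first that $A$ is a vector group. The map $G/\Lambda\to G/A\Lambda$ is a principal $A$-bundle, so $\lambda_{G/\Lambda}|_A$ is a multiple of $\lambda_A$. All its spectral measures are therefore absolutely continuous. Since $1_\Lambda\prec\lambda_{G/\Lambda}|_\Lambda$, the group $\Lambda$ has an invariant mean on $\widehat A=\mf a^*$. By Lemma \ref{auto} it acts tamely on $\mf a^*$, a contradiction.

Now assume that $A$ is a torus. Take $\Sigma\subset\widehat A$ as in Lemma \ref{lattice}. Its annihilator is a nontrivial $\Lambda$-invariant subtorus, whose elements of order at most two form a nontrivial finite group $F$. Apply (WC) to the discrete subgroup $H=F\Lambda$ and the representation $\lambda_{H/\Lambda}$. We obtain a representation $\sigma$ of $G$ and unit vectors $v_i$ whose coefficients converge on $H$ to the indicator function of $\Lambda$. The $v_i$ are almost $\Lambda$-invariant, so every weak* cluster point of $\{\nu_{v_i}\}$ is an invariant mean on $\widehat A$. Hence $\nu_{v_i}(\Sigma)\to1$, and $\langle\sigma(t)v_i,v_i\rangle\to1$ for all $t\in F$. This is a contradiction, since $F\not\subset\Lambda$.
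\end{proof}

We finish with the three examples. Each is a semidirect product $G=K\rtimes H$ with $K$ infinite and compact; the QSIN condition for such groups is considered in \cite{ct}. Here $G/H=K$, and two observations apply.

First, the functions $F_\xi(kh)=\pi(h)^{-1}\xi$ span a copy of $\pi$ in $(\Ind_H^G\pi)|_H$, so $(G,H)$ always has (WC). Second, unit vectors of $\mr L^2(K)$ which concentrate at $e$ are asymptotically orthogonal to the constants. So $H$ is not quasi-neutral if $\mr L^2(K)\ominus\mathbb C$ has no almost $H$-invariant vectors. This is the case when $K$ is abelian, $H$ is discrete and nonamenable, and every nontrivial character of $K$ has amenable stabilizer, because the representation is then weakly contained in $\lambda_H$.

\begin{example}
Let $H=\SL_2(\Z)$ and $G=\mathbb T^2\rtimes H$. Then $(G,H)$ has (WC), but $H$ is not quasi-neutral. So Theorem \ref{B} does not extend to all Lie groups. By Theorem \ref{C}, property (WC) fails in some extension of $G$. It is therefore not determined by the homogeneous space.
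\end{example}

\begin{example}
Theorem \ref{C} fails in infinite dimension. Let $S$ be the compact Lie group of type $G_2$, which is simply connected and has trivial centre. Let $H=\F_2$ act on $K=S^{\F_2}$ by shifts, and put $G=K\rtimes H$. Then $\mr L^2(K)\ominus\mathbb C$ is a multiple of $\lambda_H$, so $H$ is not quasi-neutral.

Let $q\colon\widetilde G\to G$ be an extension, and let $C$ be the largest compact normal subgroup of $\widetilde G^0$. Then $\widetilde G^0/C$ is a Lie group, and $q(\widetilde G^0)$ is dense in $K$. A connected Lie group which maps densely into $S^n$ maps onto it, and this cannot happen for all $n$. So $q(C)$ is nontrivial. It is a closed normal subgroup of $G$ contained in $K$, whence $q(C)=K$ and $q(C^0)=K$.

The compact connected group $C^0$ is a quotient of the product of its centre and its connected simple normal Lie subgroups (see \cite[Chapter 9]{hm}). Each simple factor not killed by $q$ maps isomorphically onto a coordinate copy of $S$, and each coordinate arises from exactly one factor. These factors generate a compact normal subgroup $C_1$ of $\widetilde G$ which $q$ maps isomorphically onto $K$. Thus $\widetilde G=C_1\rtimes q^{-1}(H)$, and $(\widetilde G,q^{-1}(H))$ has (WC).
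\end{example}

\begin{example}
Theorem \ref{D} fails for totally disconnected groups. Ol'shanskii \cite{ol} showed that there is a finitely generated nonamenable group $\Gamma$ whose proper subgroups are all cyclic. The augmentation ideal $I$ of $(\Z/2\Z)[\Gamma]$ is a finitely generated module, so it has a simple quotient $V$. Since $\Gamma$ has no subgroup of index two, $I/I^2=0$, and so $\Gamma$ acts nontrivially on $V$. By simplicity, every nonzero element of $V$ has a proper, hence cyclic, stabilizer. In particular $V$ is infinite. Put $K=\widehat V$ and $G=K\rtimes\Gamma$. Then $\Gamma$ is not quasi-neutral, so $G$ is not QSIN.

Let $H$ be any closed subgroup of $G$. If its image in $\Gamma$ is proper, then $H$ is amenable, hence quasi-neutral. Otherwise $H\cap K$ is a closed $\Gamma$-invariant subgroup of $K$, so it is $K$ or trivial. Then $H=G$ or $G=K\rtimes H$. In every case $(G,H)$ has (WC).
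\end{example}

\begin{thebibliography}{99}

\bibitem{bg} B. Bekka and Y. Guivarc'h, {\it On the spectral theory of groups of affine transformations of compact nilmanifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 48} (2015), 607--645.

\bibitem{bh} B. Bekka and P. de la Harpe, {\it Unitary representations of groups, duals, and characters}, Amer. Math. Soc., 2020.

\bibitem{bhv} B. Bekka, P. de la Harpe and A. Valette, {\it Kazhdan's property (T)}, Cambridge Univ. Press, 2008.

\bibitem{bv} M. E. B. Bekka and A. Valette, {\it Lattices in semi-simple Lie groups, and multipliers of group C*-algebras}, Ast\'erisque {\bf 232} (1995), 67--79.

\bibitem{bq} Y. Benoist and J.-F. Quint, {\it Random walks on reductive groups}, Springer, 2016.

\bibitem{borel} A. Borel, {\it Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{bew} A. Buss, S. Echterhoff and R. Willett, {\it Amenability and weak containment for actions of locally compact groups on C*-algebras}, arXiv:2003.03469.

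\bibitem{cppr} M. Caspers, J. Parcet, M. Perrin and \'E. Ricard, {\it Noncommutative de Leeuw theorems}, Forum Math. Sigma {\bf 3} (2015), e21.

\bibitem{cr} M. Cowling and P. Rodway, {\it Restrictions of certain function spaces to closed subgroups of locally compact groups}, Pacific J. Math. {\bf 80} (1979), 91--104.

\bibitem{ct} J. Crann and Z. Tanko, {\it On the operator homology of the Fourier algebra and its $cb$-multiplier completion}, arXiv:1602.05259.

\bibitem{dix} J. Dixmier, {\it C*-algebras}, North-Holland, 1977.

\bibitem{fell} J. M. G. Fell, {\it Weak containment and induced representations of groups. II}, Trans. Amer. Math. Soc. {\bf 110} (1964), 424--447.

\bibitem{fol} G. B. Folland, {\it A course in abstract harmonic analysis}, CRC Press, 1995.

\bibitem{hen} R. W. Henrichs, {\it On characters of subgroups}, Indag. Math. {\bf 41} (1979), 273--281.

\bibitem{hm} K. H. Hofmann and S. A. Morris, {\it The structure of compact groups}, de Gruyter, 1998.

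\bibitem{iw} K. Iwasawa, {\it On some types of topological groups}, Ann. of Math. {\bf 50} (1949), 507--558.

\bibitem{kl} E. Kaniuth and A. T. Lau, {\it A separation property of positive definite functions on locally compact groups and applications to Fourier algebras}, J. Funct. Anal. {\bf 175} (2000), 89--110.

\bibitem{mz} D. Montgomery and L. Zippin, {\it Topological transformation groups}, Interscience, 1955.

\bibitem{ol} A. Yu. Ol'shanskii, {\it On the problem of the existence of an invariant mean on a group}, Russian Math. Surveys {\bf 35} (1980), no. 4, 180--181.

\bibitem{prasad} G. Prasad, {\it $\R$-regular elements in Zariski-dense subgroups}, Quart. J. Math. Oxford {\bf 45} (1994), 541--545.

\bibitem{shalom} Y. Shalom, {\it Invariant measures for algebraic actions, Zariski dense subgroups and Kazhdan's property (T)}, Trans. Amer. Math. Soc. {\bf 351} (1999), 3387--3412.

\bibitem{stokke} R. Stokke, {\it Quasi-central bounded approximate identities in group algebras of locally compact groups}, Illinois J. Math. {\bf 48} (2004), 151--170.

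\bibitem{tits} J. Tits, {\it Free subgroups in linear groups}, J. Algebra {\bf 20} (1972), 250--270.

\bibitem{w} M. Wiersma, {\it Weak containment by restrictions of induced representations}, arXiv:1705.06279.

\bibitem{wil} D. P. Williams, {\it Crossed products of C*-algebras}, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
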